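# The dimension of the symmetry-reduced state space of the Kuramoto–Sivashinsky system and other flows with symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Budanur and Cvitanović reduced the O(2) symmetry of the Kuramoto–Sivashinsky system by a change of coordinates that is singular on hypersurfaces. We determine, to leading order, how many coordinates a reduction without singularities requires, for every compact symmetry group containing an element of order two. For a Fourier truncation with $D$ real unknowns the answer is $(2-2^{-r})D+o(D)$, where $r$ is the largest number of independent commuting symmetries of order two. The coefficient is $7/4$ for the Kuramoto–Sivashinsky system and $15/8$ for pipe and Kolmogorov flows, below the value 2 given by Whitney's theorem and by generic invariants. For O(2) we also find the best possible codimension of the singular set when no extra coordinates are allowed.

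## 1 Introduction

> "We do not pursue the optimal cardinality for separation in this paper … this typically requires a case-by-case analysis …" *Dym and Gortler* [1]

The remark concerns the number of invariants needed to tell group orbits apart. Anyone who studies the state space of a symmetric flow meets this question, since relative periodic orbits and their unstable manifolds are best seen once symmetry copies have been identified. We show that for well-resolved partial differential equations a single formula answers it to leading order.

Budanur and Cvitanović [2] reduced O(2) by following the first Fourier mode slice [3] with quadratic invariants of the reflection. Their scheme uses no superfluous coordinates, and they left richer groups, such as dihedral ones, as an open problem. It is not valid everywhere, however: we shall see that it degenerates on every pre-periodic orbit. Later treatments of Kolmogorov flow use fundamental domains [4], which cut trajectories, or further polynomials adapted to a slice [5].

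Reductions valid everywhere come from general position. Whitney's theorem embeds an $n$-manifold in $\mathbb R^{2n}$, and about twice as many generic invariants as unknowns separate all orbits [1, 6, 7]. For Fourier state spaces we know of no earlier bound with a leading coefficient below 2.

Let a compact Lie group $G$ act orthogonally on $V=\mathbb R^D$. Call a state *asymmetric* if only the identity fixes it. Such states form an open set $V^\circ$, dense if it is nonempty, and $M=V^\circ/G$ is a manifold of dimension $n=D-\dim G$. A *regular reduction* is an invariant map $\Phi:V^\circ\to\mathbb R^m$ that induces a smooth embedding of $M$. Let $m(V)$ be the least possible $m$. The *2-rank* of $G$ is the largest $r$ such that $G$ has a subgroup $C_2^r$.

Our main finding is the following.

**Theorem 1.** *Let $G$ have 2-rank $r\ge1$. Let $V_1\subset V_2\subset\cdots$ be orthogonal representations of dimensions $D_N\to\infty$, such that*

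$$\operatorname{tr}(g|V_N)/D_N\to0\qquad\text{for every }g\neq1. \tag{1}$$

*Then*

$$m(V_N)=(2-2^{-r})D_N+o(D_N).$$

*The lower bound holds for all continuous invariants that separate the asymmetric orbits.*

For $N$ Kuramoto–Sivashinsky modes, $\lceil 7N/2\rceil-1$ coordinates suffice and $7N/2-o(N)$ are necessary. The upper bound is an existence theorem and supplies no formula. Where no extra coordinates are allowed, we give a formula whose singular set has optimal codimension.

Section 2 describes the symmetries. Section 3 treats reductions without extra coordinates, and then proves the upper and lower bounds. Section 4 applies them to flows, and section 5 lists what remains open. Two calculations are placed in appendices.

## 2 Kuramoto–Sivashinsky system and its symmetries

Consider mean-zero, $L$-periodic solutions of

$$u_t=-uu_x-u_{xx}-u_{xxxx}.$$

The Fourier modes $\tilde u_k=b_k+ic_k$, $1\le k\le N$, span a space $V_N$ of dimension $2N$. A translation multiplies $\tilde u_k$ by $e^{ik\theta}$, and the reflection $\sigma$ negates every $b_k$. Together they generate O(2). A *pre-periodic orbit* is a trajectory that returns to a reflected copy of its starting point.

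Condition (1) holds: reflections have trace zero, and a nontrivial translation has trace $2\sum_{k\le N}\cos k\theta$, which is bounded in $N$.

For any equivariant flow, $V^\circ$ is the natural domain of a smooth reduction. By uniqueness of solutions, the isotropy group is constant along a trajectory, so no trajectory enters or leaves $V^\circ$. At a symmetric state, the differential of an invariant map is unchanged by the isotropy group. It therefore annihilates some directions normal to the group orbit, and the map cannot be regular there (cf. [8]).

We need one consequence of (1).

**Lemma 2.** *Under (1), every finite subgroup $A\subset G$ is the isotropy group of a state in $V_N$ for all large $N$.*

*Proof.* For a closed subgroup $K$, integrating the trace over $K$ and using dominated convergence gives $\dim V_N^K/D_N\to1/|K|$. The limit is zero for infinite $K$.

Descending chains of closed subgroups terminate. So we may choose an $A$-fixed state $x$, in some $V_{N_0}$, whose isotropy group $K$ is minimal among those of all $A$-fixed states. If $y\in V_N^A$ is orthogonal to $V_{N_0}$, then $x+y$ has isotropy group $K\cap G_y$. By minimality, $K$ fixes $y$. Thus $\dim V_N^K\ge\dim V_N^A-D_{N_0}$, which forces $|K|\le|A|$ and $K=A$. ∎

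In particular, $V_N^\circ$ is nonempty for large $N$.

## 3 Symmetry reduction

### 3.1 O(2) reduction without extra coordinates

The slice of [3] translates a state until $\tilde u_1>0$. In the resulting coordinates $\hat b_k,\hat c_k$, the reflection negates the $N-1$ numbers

$$(\xi_1,\xi_2,\xi_3,\dots)=(\hat b_2,\hat c_3,\hat b_4,\dots)$$

and fixes the others. Ref. [2] replaces these numbers by $\xi_1^2-\xi_2^2,\ \xi_1\xi_2,\ \xi_2\xi_3,\ \xi_3\xi_4,\dots$. The Jacobian determinant is $2(\xi_1^2+\xi_2^2)\,\xi_2\xi_3\cdots\xi_{N-2}$. Along a pre-periodic orbit each $\xi_j$ changes sign, so for $N\ge4$ the orbit meets a singularity, unless it has already left the domain of the slice.

A better choice is to set $\zeta_j=\xi_{2j-1}+i\xi_{2j}$, with $\xi_N=0$ if $N$ is even, and to use

$$\zeta_1^2,\quad\zeta_1\zeta_2,\quad\zeta_1\zeta_3,\quad\dots \tag{2}$$

These are standard invariants of a cyclic group acting on complex variables (cf. [5]). What we add is that they cannot be improved. Say that a closed set $\Sigma\subset M$ has codimension $c$ if it is a countable union of submanifolds of codimension at least $c$.

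**Proposition 3.** *Let $N\ge5$, and consider reductions with $2N-1$ coordinates that are regular outside $\Sigma$.*

1. *For odd $N$, codimension 2 is attained by (2), and codimension 3 is impossible.*
2. *For even $N$, codimension 2 is impossible, and $\Sigma$ meets every asymmetric pre-periodic orbit. With one more coordinate, (2) attains codimension 2.*

*Proof.* Where $\tilde u_1\ne0$ and $\zeta_1\ne0$, a square root and divisions recover all $\zeta_j$ smoothly from (2), up to a common sign. The excluded set has codimension 2.

A reflection has determinant $(-1)^N$ on $V_N$ and reverses the direction of translations. For even $N$, an asymmetric pre-periodic orbit therefore projects to an orientation-reversing loop in $M$. An open subset of $\mathbb R^{2N-1}$ contains no such loop.

Next take a state with isotropy group $C_2$, negating $b\ge3$ directions normal to its orbit. A small sphere in those directions gives a map $\mathbb{RP}^2\to M$. It pulls $TM$ back to $b$ copies of the tautological line bundle plus a trivial bundle, with total Stiefel–Whitney class $(1+z)^b$. The reflection gives $b=N-1$, and the half-period shift gives $b=2\lceil N/2\rceil$.

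For even $N$ the first value is odd, so $w_1\ne0$ on a loop. For odd $N$ one of the two values is 2 modulo 4, so $w_2\ne0$ on a surface. General position moves a loop off a set of codimension 2, and a surface off a set of codimension 3. But $TM$ is trivial on $M\setminus\Sigma$. ∎

Trajectories that meet a set of codimension 2 sweep out a set of measure zero. So almost every trajectory avoids the singularities of (2) for all time. Removing singularities altogether requires more coordinates.

### 3.2 Reduction without singularities

Let $G$ and $V$ be general again, and put

$$\delta=\min\{\dim V^A:\ A\subset G,\ A\cong C_2^s\text{ for some }s\}.$$

**Theorem 4.** *Suppose that $V^\circ\neq\emptyset$ and that $G$ has an element of order two. A regular reduction with $m$ coordinates exists whenever*

$$m\ge 2D-\delta-1\qquad\text{and}\qquad m\ge\tfrac32(n+1).$$

The idea that only the prime 2 obstructs embeddings in this range is due to Rees [9]. Approximation of compact groups by finite subgroups is used as in Feshbach [10].

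*Proof.* **Step 1: an Euler class.** Haefliger's theorem [11] states that a compact smooth $n$-manifold, possibly with boundary, embeds smoothly in $\mathbb R^m$ if $2m\ge3(n+1)$ and there is a map from its pairs of distinct points to $S^{m-1}$ that changes sign when the points are exchanged.

Polynomial invariants realize $M$ as a semialgebraic manifold, so it is the interior of a compact manifold with boundary [12]. Shrinking along a collar embeds the latter in $M$. It therefore suffices to construct such an odd map for $M$.

Let

$$X=\{(x,y)\in V^\circ\times V^\circ:\ y\notin Gx\}.$$

For a closed subgroup $H\subset G$, the group $\Gamma_H=(H\times H)\rtimes C_2$ acts freely on $X$, with $C_2$ exchanging $x$ and $y$. The quotient $B_H=X/\Gamma_H$ is semialgebraic, and hence has the homotopy type of a finite complex. Let $\lambda$ be the real line bundle defined by $\Gamma_H\to C_2$. An odd map is the same as a unit section of $m\lambda$ over $B_G$.

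Let $\gamma_H\in\omega^0(B_H;-m\lambda)$ be the stable cohomotopy Euler class of $m\lambda$. The group here is the stable cohomotopy of the Thom spectrum $B_H^{-m\lambda}$, and is finitely generated. Over a complex of dimension at most $2m-3$, a rank $m$ bundle has a nowhere-zero section exactly when this class vanishes [13]. Since $\dim B_G=2n\le2m-3$, we need only show that $\gamma_G=0$.

**Step 2: transfer.** Consider a bundle over a finite complex, with compact Lie structure group and closed manifold fibre $F$. Pullback followed by the Becker–Gottlieb transfer [14] is multiplication by $\chi(F)$ plus a nilpotent element of the stable cohomotopy ring of the base.

On the double cover that trivializes $\lambda$, the Euler class vanishes. Hence $\gamma_H$ is killed by a power of 2. The same holds for the Euler class of $m\lambda$ over any finite complex.

Let $T$ be a maximal torus of $G$, and let $P\subset N_G(T)$ be the preimage of a Sylow 2-subgroup of $N_G(T)/T$. Since $\chi(G/N_G(T))=1$, the number $\chi(G/P)$ is odd. The bundle $B_P\to B_G$ has fibre $(G/P)^2$, so pullback is injective on elements of 2-power order. It remains to show that $\gamma_P=0$.

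**Step 3: finite 2-groups.** Let $Q\subset G$ be a finite 2-group. Let $X_Q\supset X$ consist of the pairs of points with trivial $Q$-isotropy that lie in different $Q$-orbits. Appendix A proves that

$$H^i(X_Q/\Gamma_Q;\mathbb F_2)=0\qquad\text{for }i\ge2D-\delta-1. \tag{3}$$

The Atiyah–Hirzebruch spectral sequence assembles $\omega^0(X_Q/\Gamma_Q;-m\lambda)$ from cohomology in degrees $m+i$, $i\ge0$, with coefficients in the stable stem $\pi_i^s$ twisted by a sign. By (3), all these groups are finite of odd order. The Euler class has 2-power order, so it vanishes. Restricting to $X$ gives $\gamma_Q=0$.

**Step 4: passage to $P$.** Write $|P/T|=2^{k_0}$, and let $T[2^k]$ be the kernel of the $2^k$-th power map. The extension class of $P$ in $H^2(P/T;T)$ is killed by $2^{k_0}$, so it comes from $H^2(P/T;T[2^{k_0}])$. Thus some finite 2-group $Q_{k_0}\subset P$ maps onto $P/T$ and meets $T$ in $T[2^{k_0}]$. For $k\ge k_0$, put $Q_k=Q_{k_0}T[2^k]$.

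The fibres of $B_{Q_k}\to B_P$ are tori. Passing from $k$ to $k+1$ acts on them by squaring, which is zero on reduced mod 2 homology. Hence the telescope of the $B_{Q_k}$ maps to $B_P$ by a mod 2 homology equivalence. The same holds for the Thom spectra.

These spectra are bounded below, so the map is an isomorphism in stable cohomotopy with coefficients modulo $2^j$. With those coefficients the groups of each $B_{Q_k}$ are finite, so the group of the telescope is their inverse limit. By Step 3, $\gamma_P$ vanishes modulo $2^j$ for every $j$. In a finitely generated abelian group, an element of 2-power order that is divisible by every $2^j$ is zero. ∎

### 3.3 How many coordinates are necessary

**Theorem 5.** *Suppose that a state $x$ has isotropy group $A\cong C_2^r$, $r\ge1$. Suppose that each of the $2^r$ characters of $A$ occurs at least $\mu$ times in the normal space to the orbit of $x$. Then every continuous, locally injective map $M\to\mathbb R^m$ has*

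$$m\ge(2^{r+1}-1)\mu-o(\mu),$$

*with an error term that depends only on $r$ and $\mu$.*

For $r=1$ and immersions, Davis's theorem on projective spaces gives this with a better error term. The use of Euler classes in a complex-oriented theory follows Astey and Davis [15].

*Proof.* Fix an integer $\ell\ge1$, and let $q$ be a power of 2 that is large in terms of $\ell$ and $r$. We show that

$$2(\ell+1)q\le\mu\quad\Longrightarrow\quad m>2e,\qquad e=(2^{r+1}-1)\ell q. \tag{4}$$

This suffices. Given $\ell_0$ and a large $\mu$, choose $q$ so that $\ell=\lfloor\mu/2q\rfloor-1$ lies in $[\ell_0,2\ell_0]$. Then $2\ell q\ge\mu\,\ell_0/(\ell_0+2)$, and $\ell_0$ is arbitrary.

**Step 1: an equivariant map.** Let $\chi_1,\dots,\chi_r$ be a basis of the characters of $A$. The normal space contains a subspace $W_0$ made of $(\ell+1)q$ complex lines for each character. For $1\le i\le r$, let $W_i\subset W_0$ collect the characters in $\chi_i\langle\chi_1,\dots,\chi_{i-1}\rangle$. Let $S(W_i)$ be a small sphere in $W_i$.

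If $i$ is the first index with $\chi_i(a)=-1$, then $a$ acts on $W_i$ as $-1$. So any $y=y_1+\dots+y_r$ with $y_i\in S(W_i)$ has trivial $A$-isotropy. By the slice theorem, $x+y\in V^\circ$.

Let $\Phi$ be the given map, regarded as an invariant map on $V^\circ$. By compactness and local injectivity, for small $\epsilon$ the difference

$$\Phi(x+y+\epsilon v)-\Phi(x+y-\epsilon v),\qquad v\in S(W_0),$$

never vanishes on $Y=\prod_{i=0}^rS(W_i)$. It is $A$-invariant and odd in $v$.

Let $A'=C_2\times A$, where the new factor, with character $\chi_0$, negates $v$. Suppose that $m\le2e$. Then the sum of $e$ complex lines with character $\chi_0$ has a nowhere-zero section over the Borel construction $Y_{hA'}$.

**Step 2: a ring in which to compute.** We use two known results.

- The Lubin–Tate spectrum $\mathbf E$ of a formal group of height $r+1$ over $\mathbb F_2$ is an even periodic $E_\infty$ ring spectrum, with $\pi_0\mathbf E=\mathbb Z_2[[u_1,\dots,u_r]]$ and $\mathbb Z_2$ the 2-adic integers [16].
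- Drinfeld's ring $\mathcal D$ of level-2 structures on its formal group is a quotient of $\pi_0\mathbf E[[x_0,\dots,x_r]]$ in which $[2](x_i)=0$. It is finite and flat over $\pi_0\mathbf E$. It is a complete regular local ring with regular parameters $x_0,\dots,x_r$ and residue field $\mathbb F_2$ [17].

Regard $A'$ as the 2-torsion subgroup of $\mathbb T=(S^1)^{r+1}$, and extend each character to $\mathbb T$ with exponents 0 or 1. Let $\mathbf R$ be the function spectrum $F(B\mathbb T_+,\mathbf E)$. Then $\pi_0\mathbf R=\pi_0\mathbf E[[x_0,\dots,x_r]]$, where $x_i$ is the Euler class of $\chi_i$.

The Euler class of $W_i$, $0\le i\le r$, has the form $f_i^{(\ell+1)q}$. In $\operatorname{gr}\mathcal D=\mathbb F_2[x_0,\dots,x_r]$ the leading forms of the $f_i$ are

$$\bar f_0=\prod_{z\in\langle x_1,\dots,x_r\rangle}(x_0+z),\qquad \bar f_i=\prod_{z\in\langle x_1,\dots,x_{i-1}\rangle}(x_i+z), \tag{5}$$

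where the brackets denote linear spans. These forms are a regular sequence. Hence so are the elements $f_i^{(\ell+1)q}$ of $\mathcal D$, and the ideal $J\subset\mathcal D$ that they generate has initial ideal $(\bar f_i^{(\ell+1)q})$ [18].

**Step 3: the section forces $x_0^e\in J$.** We have $Y_{hA'}=(Y\times\mathbb T/A')_{h\mathbb T}$, and $\mathbb T/A'$ is the product of the unit circles of the characters $\chi_i^2$. The Gysin cofibre sequences therefore identify $F((Y_{hA'})_+,\mathbf E)$ with

$$\mathbf K'=\bigotimes_y\mathbf R/y .$$

Here tensor products are over $\mathbf R$, and $y$ runs over the elements $[2](x_i)$ and $f_i^{(\ell+1)q}$. By Step 1, $x_0^e$ maps to zero in $\pi_0\mathbf K'$.

Both $\pi_0\mathbf R$ and $\mathcal D$ are regular local rings. So the kernel $I$ of $\pi_0\mathbf R\to\mathcal D/J$ is generated by a regular sequence $z_1,z_2,\dots$. Put $\mathbf K=\bigotimes_j\mathbf R/z_j$, so that $\pi_0\mathbf K=\mathcal D/J$.

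Since $\pi_1(\mathbf R/z_j)=0$, multiplication by $z_j$ on $\mathbf R/z_j$ is null-homotopic. Thus every element of $I$, and in particular every $y$ above, acts null-homotopically on $\mathbf K$. Tensoring with one $\mathbf R/y$ at a time shows that $\mathbf K\to\mathbf K\otimes\mathbf K'$ is a split injection. Hence $x_0^e$ vanishes in $\pi_0\mathbf K$, that is, $x_0^e\in J$.

Appendix B shows that $x_0^e\notin J$ for large $q$. This contradiction proves (4). ∎

## 4 Reduced state spaces of flows

*Proof of Theorem 1.* A compact Lie group has finitely many conjugacy classes of elements of order two. By (1), each character of a subgroup $C_2^s$ therefore has multiplicity $2^{-s}D_N+o(D_N)$ in $V_N$, uniformly in the subgroup. Thus $\delta=2^{-r}D_N+o(D_N)$. Since $2-2^{-r}\ge3/2$, Theorem 4 gives the upper bound.

For the lower bound, Lemma 2 provides a state with isotropy group $C_2^r$. Passing to its normal space removes only $\dim G$ dimensions. So Theorem 5 applies with $\mu=2^{-r}D_N-o(D_N)$. ∎

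**Kuramoto–Sivashinsky system.** Every subgroup $C_2^s$ of O(2) is conjugate into the group generated by $\sigma$ and the half-period shift. That group fixes exactly the coordinates $c_k$ with even $k$. Thus $r=2$ and $\delta=\lfloor N/2\rfloor$, and

$$\tfrac72N-o(N)\le m(V_N)\le\lceil\tfrac72N\rceil-1 .$$

For the 30-dimensional truncation used in [2], 52 coordinates suffice, where Whitney's bound $2n$ is 58. If only translations are reduced, then $\delta=2\lfloor N/2\rfloor$, and the bounds are $3N-o(N)$ and $3N$.

The obstruction is also present in the partial differential equation. Suppose that $L/2\pi$ is not an integer, and put $N=\lfloor L/2\pi\rfloor$. The local unstable manifold of $u=0$ lies in the global attractor, and is an equivariant graph over a ball in $V_N$. By scaling, Theorem 5 applies inside that ball. So continuous invariants that separate the asymmetric orbits in the attractor must number at least $(\tfrac72-o(1))L/2\pi$.

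**Fluid flows.** Truncate the periodic directions to a growing box of wave vectors, with equally many unknowns for each nonzero wave vector. A nontrivial translation has trace $o(D)$, by summing a geometric series. Every other nontrivial element of the groups below fixes only a lower-dimensional set of wave vectors, and also has trace $o(D)$. Thus (1) holds, and Theorem 1 gives the following values.

| System | Group | $r$ | $\lim m/D$ |
|---|---|---|---|
| Kuramoto–Sivashinsky, translations only | SO(2) | 1 | 3/2 |
| Kuramoto–Sivashinsky | O(2) | 2 | 7/4 |
| Ring of $k$ identical cells, $k$ odd | dihedral of order $2k$ | 1 | 3/2 |
| Ring of $k$ identical cells, $k$ even | dihedral of order $2k$ | 2 | 7/4 |
| Pipe flow | SO(2) × O(2) | 3 | 15/8 |
| Kolmogorov flow, forcing wave number $k$ | SO(2) ⋊ (dihedral of order $4k$) | 3 | 15/8 |
| Plane Couette flow | O(2) × O(2) | 4 | 31/16 |

**Reduced dynamics.** A regular reduction carries the flow on $V^\circ$ to a smooth flow on $\Phi(V^\circ)$, and no trajectory meets a singularity. Asymmetric relative periodic and pre-periodic orbits close up. Their Floquet multipliers, apart from those along the group orbit, are preserved, as are their unstable manifolds and the connections between them.

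On any compact subset of $V^\circ$ the coordinates can be chosen to be polynomials. To see this, approximate $\Phi$ in $C^1$ by a polynomial map and average it over $G$. Being an embedding on a compact set is an open condition, so the result is still regular there.

## 5 Summary and future directions

A reduction of O(2) without extra coordinates cannot avoid singularities, and Proposition 3 gives their optimal codimension. Singularities can be removed, for O(2), for dihedral groups and for the groups of shear flows, with $(2-2^{-r})D+o(D)$ coordinates. The coefficient cannot be lowered.

Three questions remain. First, Theorem 4 is not constructive, and explicit coordinates attaining its count are not known to us. Second, we have not determined the true size of the error term. Third, the generic invariants of [1, 7] also separate the symmetric states, which our upper bound leaves aside. Our lower bound applies to such complete sets of invariants, but we have not shown that they can attain it.

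## Appendix A: Proof of (3)

Coefficients are in $\mathbb F_2$, and $H_c$ denotes cohomology with compact supports. Let $Z$ be the set of points of $V$ with nontrivial $Q$-isotropy, and put $U=V\setminus Z$. Arrangements of the graphs of group elements, as used below, also appear in the algebraic lower bounds of Dufresne and Jeffries [6].

Let $\mathcal A(Q)$ be the simplicial complex of chains $A_0<\dots<A_k$ of nontrivial elementary abelian subgroups of $Q$. For a nontrivial 2-group this complex is contractible, as Quillen observed [19]. Indeed, a central subgroup $C$ of order two gives the contraction $A\le AC\ge C$.

Form the closed set

$$\tilde Z=\bigcup_{A_0<\dots<A_k}\Delta(A_0,\dots,A_k)\times V^{A_k}\ \subset\ \mathcal A(Q)\times V,$$

where $\Delta$ denotes the closed simplex. The projection $\tilde Z\to Z$ is proper and onto. Its fibre over $x$ is the contractible complex $\mathcal A(Q_x)$. By the Vietoris–Begle theorem, $H_c^*(Z)=H_c^*(\tilde Z)$.

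Filtering by skeleta of $\mathcal A(Q)$ divides $\tilde Z$ into open cells, each an open simplex times some $V^{A_k}$. All have dimension at least $\delta$. Hence $H_c^i(Z)=0$ for $i<\delta$.

The action of $G$ is faithful and contains an element of order two, so $\delta<D$. The exact sequence of $(V,Z)$ then gives $H^i_c(U)=0$ for $i\le\delta$. By the Künneth formula, $H_c^i(U\times U)=0$ for $i\le2\delta+1$.

The set $X_Q$ is obtained from $U\times U$ by deleting the graphs of the elements of $Q$. These are disjoint closed copies of $U$. Hence $H_c^i(X_Q)=0$ for $i\le\delta+1$. By Poincaré duality, $H^i(X_Q)=0$ for $i\ge2D-\delta-1$.

Finally, $\Gamma_Q$ is a 2-group acting freely, so the quotient map is a sequence of double covers of manifolds. Suppose that a double cover has no cohomology in degrees $i\ge i_0$. By the Gysin sequence, multiplication by its characteristic class is injective on the cohomology of the base in those degrees. That class is nilpotent, so the base has no cohomology there either. Induction gives (3). ∎

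## Appendix B: Proof that $x_0^e\notin J$

The proof uses the fact that $2\ne0$ in $\mathcal D$. Let $\mathfrak m$ be the maximal ideal. Let $\pi$ be the leading form of 2, and let $\kappa\ge1$ be its degree.

**An identity over the integers.** Define homogeneous integer polynomials by

$$P_0(z)=z,\qquad F_i=P_{i-1}(x_i),\qquad P_i=P_{i-1}(P_{i-1}+F_i),\qquad F_0=P_r(x_0).$$

Modulo 2, induction shows that $P_i(z)$ is additive and equals $\prod(z+z')$ over $z'\in\langle x_1,\dots,x_i\rangle$. This is the recursion for Mùi's invariants [20]. So $F_i$ reduces to the form $\bar f_i$ in (5).

For an integer $t\ge0$, put $p=2^t(\ell+1)$ and $j=2^t\ell$. Treat $F_1,\dots,F_r$ as independent variables of degrees $2^{i-1}$. The ring

$$\mathbb Z[x_0,F_1,\dots,F_r]/(F_0^p,\dots,F_r^p)$$

has as a basis the monomials with exponent of $x_0$ below $2^rp$ and exponents of the $F_i$ below $p$. Its top-degree part, of degree $d$ say, is spanned by

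$$s=x_0^{2^rp-1}\prod_{i\ge1}F_i^{p-1}.$$

For a polynomial $\phi$, expand $\phi F_0^{-p}$ in powers of $F_1,\dots,F_r$, and let $\rho(\phi)$ be the coefficient of $x_0^{-1}\prod_{i\ge1}F_i^{p-1}$. The functional $\rho$ kills the ideal, and $\rho(s)=1$.

The coefficient of $F_i^j$ in $P_i^{-a}$ is $\binom{-a}{j}P_{i-1}^{-2a-j}$. Set $a_r=p$ and $a_{i-1}=2a_i+j$, so that $a_0=2^rp+(2^r-1)j$. Extracting coefficients for $i=r,\dots,1$ gives

$$x_0^{a_0-1}\prod_{i\ge1}F_i^{p-1-j}=c\,s+\sum_{i=0}^rH_iF_i^p,\qquad c=\prod_{i=1}^r\binom{-a_i}{j}. \tag{6}$$

Here the $H_i$ are homogeneous integer polynomials, and all terms have degree $d$.

We have $\bigl|\binom{-a}{j}\bigr|=\frac a{a+j}\binom{a+j}{j}$. By Kummer's theorem, doubling both $a$ and $j$ leaves the 2-adic valuation of this number unchanged. So the valuation of $c$ is independent of $t$. **Choose $t$ equal to that valuation.**

**Transfer to $\mathcal D$.** Write $q=2^tq'$, and take $q$ so large that $q'\ge\kappa(t+1)$. Write $x^{q'}$ for $(x_0^{q'},\dots,x_r^{q'})$, and put $d_i=\deg F_i$.

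Since $\mathcal D$ is complete with residue field $\mathbb F_2$, we can write $f_i=\varphi_i(x)$, where $\varphi_i$ is an integer power series equal to $F_i$ plus terms of higher degree. In $\mathbb Z[[x]]$ we have $\varphi_i(x)^{q'}\equiv\varphi_i(x^{q'})$ modulo 2. As $2^t$ divides $p$, it follows that

$$\varphi_i(x)^{q'p}\equiv\varphi_i(x^{q'})^p\pmod{2^{t+1}}.$$

Neither side has terms of degree below $q'pd_i$. Also, $\varphi_i(x^{q'})^p-F_i(x^{q'})^p$ has no terms of degree below $q'(pd_i+1)$. Since $q'p=(\ell+1)q$, we obtain in $\mathcal D$

$$F_i(x^{q'})^p\in J+\mathfrak m^{\,q'pd_i+\kappa(t+1)}. \tag{7}$$

Suppose that $x_0^e\in J$, and substitute $x^{q'}$ for $x$ in (6). The left side lies in $J$, because $q'(a_0-1)\ge e$. By (7),

$$c\,s(x^{q'})\in J+\mathfrak m^{\,q'd+\kappa(t+1)}.$$

The element $c\,s(x^{q'})$ has the smaller order $q'd+\kappa t$. So its leading form $\pi^t\bar s^{\,q'}$ belongs to the initial ideal $(\bar f_0^{\,pq'},\dots,\bar f_r^{\,pq'})$ of $J$.

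Use the lexicographic order with $x_0>x_r>\dots>x_1$. The generators $\bar f_i^{\,pq'}$ have the pairwise coprime leading monomials $x_i^{d_ipq'}$, so they form a Gröbner basis. In the leading monomial of $\bar s^{\,q'}$, the exponent of each $x_i$ is at most $d_ipq'-q'$. The factor $\pi^t$ has degree $\kappa t<q'$. So the leading monomial of $\pi^t\bar s^{\,q'}$ is divisible by none of the $x_i^{d_ipq'}$, a contradiction. ∎

## References

1. N. Dym, S. J. Gortler, Low dimensional invariant embeddings for universal geometric learning, arXiv:2205.02956.
2. N. B. Budanur, P. Cvitanović, Unstable manifolds of relative periodic orbits in the symmetry-reduced state space of the Kuramoto–Sivashinsky system, arXiv:1509.08133.
3. N. B. Budanur, P. Cvitanović, R. L. Davidchack, E. Siminos, Reduction of SO(2) symmetry for spatially extended dynamical systems, arXiv:1405.1096.
4. C. E. Pérez De Jesús, A. J. Linot, M. D. Graham, Building symmetries into data-driven manifold dynamics models for complex flows, arXiv:2312.10235.
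5. S. Kneer, N. B. Budanur, Learning the dynamics of symmetry-reduced chaotic attractors from data (cited from memory).
6. E. Dufresne, *Separating Invariants*, thesis, Queen's University (2008); E. Dufresne, J. Jeffries, Separating invariants and local cohomology, Adv. Math. 270 (2015).
7. J. Cahill, J. W. Iverson, D. G. Mixon, D. Packer, Group-invariant max filtering, arXiv:2205.14039.
8. Y. Qaddura, A max filtering local stability theorem with application to weighted phase retrieval and cryo-EM, arXiv:2403.14042, Appendix C.
9. E. Rees, Embedding odd torsion manifolds, Bull. London Math. Soc. 3 (1971).
10. M. Feshbach, The Segal conjecture for compact Lie groups, Topology 26 (1987).
11. A. Haefliger, Plongements différentiables dans le domaine stable, Comment. Math. Helv. 37 (1962/63); see also A. Skopenkov, arXiv:math/0604045.
12. M. Shiota, *Nash Manifolds*, Lecture Notes in Math. 1269 (1987), Chapter VI.
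13. M. C. Crabb, *Z/2-Homotopy Theory* (1980), §2; J. R. Klein, E. B. Williams, Homotopical intersection theory I, arXiv:math/0512479, §3.
14. J. C. Becker, D. H. Gottlieb, The transfer map and fiber bundles, Topology 14 (1975).
15. L. Astey, Geometric dimension of bundles over real projective spaces, Quart. J. Math. 31 (1980); D. M. Davis, A strong non-immersion theorem for real projective spaces, Ann. of Math. 120 (1984).
16. P. Goerss, M. Hopkins, Moduli spaces of commutative ring spectra, in *Structured Ring Spectra* (2004).
17. V. G. Drinfeld, Elliptic modules, Mat. Sb. 94 (1974), Proposition 4.3; N. P. Strickland, Finite subgroups of formal groups, J. Pure Appl. Algebra 121 (1997).
18. P. Valabrega, G. Valla, Form rings and regular sequences, Nagoya Math. J. 72 (1978).
19. D. Quillen, Homotopy properties of the poset of nontrivial p-subgroups of a group, Adv. Math. 28 (1978).
20. H. Mùi, Modular invariant theory and cohomology algebras of symmetric groups, J. Fac. Sci. Univ. Tokyo 22 (1975).
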